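\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\D}{\mathcal{D}_{\rp}}
\newcommand{\Ext}{\mathrm{Ext}_\Delta}
\newcommand{\Src}{\mathcal{S}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Realizing convex projective structures]{Realizing properly convex projective structures by gluing equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

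\begin{abstract}
We show that a properly convex projective structure with generalized cusps on a cusped hyperbolic $3$--manifold comes, in a finite cover, from a solution of the Ballas--Casella gluing equations. The only possible exceptions are structures in which every cusp has type $1$ and no non-trivial peripheral element is unipotent. If one cusp has type $0$, then no cover is needed and the manifold need not be hyperbolic. The structure is not assumed to be near a hyperbolic one, or to be a deformation of one.
\end{abstract}

\maketitle
\tableofcontents

\section*{Preface}

Let $M$ be the interior of a compact connected orientable $3$--manifold whose boundary is a non-empty union of tori. To an ideal triangulation $\Delta$ of $M$, Ballas and Casella \cite{BC} attach a semi-algebraic set $\D(M;\Delta)$, cut out by projective analogues of Thurston's gluing equations and by positivity conditions. They also define a map $\Ext$ that turns a point of this set into a (possibly branched) real projective structure. A structure in the image of $\Ext$ is said to be \emph{realized} by $\D(M;\Delta)$.

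The structures of greatest interest form the space $\CP^c(M)$ of properly convex structures whose ends are \emph{generalized cusps}. When $M$ is hyperbolic, the condition on the ends is automatic, by work of Cooper and Tillmann \cite{CT}. Each generalized cusp has a \emph{type} between $0$ and $3$, and those of type $0$ are the cusps of hyperbolic geometry \cite{BCL}. Ballas and Casella prove that the structures realized by a given $\Delta$ form an open subset of $\CP^c(M)$ \cite[Thm.~0.2]{BC}. This leaves the question of which structures are realized at all.

Ge \cite{Ge} recently proved that every cusped hyperbolic $3$--manifold has a geometric ideal triangulation; previously this was known in a finite cover, by Luo, Schleimer and Tillmann \cite{LST}. Hence a neighborhood of the complete hyperbolic structure is realized. Ge's subdivision theorem also applies to the cell decompositions that Cooper and Long \cite{CL} construct for strictly convex manifolds of finite volume, where \emph{all} cusps have type $0$. To our knowledge, no general existence result goes beyond these structures and their small deformations. Our first theorem asks for only one cusp of type $0$.

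\begin{theorem}\label{thm:one}
Suppose that $\pi_1(M)$ is not virtually abelian and that $\sigma\in\CP^c(M)$ has at least one cusp of type $0$. Then $M$ has an ideal triangulation $\Delta$ such that $\sigma$ is realized by $\D(M;\Delta)$.
\end{theorem}

The main result dispenses with cusps of type $0$. Call $\sigma\in\CP^c(M)$ \emph{exceptional} if all of its cusps have type $1$ and no non-trivial peripheral element has unipotent holonomy.

\begin{theorem}\label{thm:virtual}
Let $M$ be an orientable cusped hyperbolic $3$--manifold, and let $\sigma\in\CP^c(M)$ be a structure that is not exceptional. Then there are a finite cover $M'\to M$ and an ideal triangulation $\Delta$ of $M'$ such that the lift of $\sigma$ is realized by $\D(M';\Delta)$.
\end{theorem}

For instance, the theorem applies as soon as one cusp has type $2$ or $3$. Realized structures form an open set, and triangulations of flags lift to covers, so we obtain the following.

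\begin{corollary}
Given a compact subset of $\CP^c(M)$ without exceptional points, with $M$ hyperbolic, there is a single finite cover of $M$ on which finitely many ideal triangulations realize every structure in the subset.
\end{corollary}

One would like to know that every $\sigma\in\CP^c(M)$ is realized on $M$ itself. We neither prove nor disprove this: the exceptional structures, and the need for a cover in Theorem~\ref{thm:virtual}, remain open. The analogous statement for incomplete hyperbolic structures is false \cite{Choi,FPS}.

\subsection*{Summary of the main technique}

Epstein and Penner \cite{EP} decompose a cusped hyperbolic manifold by taking the convex hull of vectors fixed by the peripheral subgroups. At a cusp of positive type there is usually no such vector. The peripheral subgroup scales the natural candidate by a non-trivial character, and its orbit accumulates at the origin.

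We deal with this in two steps. First, we show that it is enough to have a fixed vector at \emph{one} cusp, which we call a \emph{source}. Cusps of type $2$ and $3$ then enter the convex hull by themselves, as vertices of weight zero; for type $3$ the vertex lies outside the original domain, like the hyperideal vertices of Kojima \cite{Koj}. Near a cusp of type $1$ the hull can have infinitely many orbits of cells, and we find a surface along which it can be cut and coned off.

Second, we create a source in a finite cover by multiplying the holonomy by a character that cancels the scaling at one cusp. This character must be small away from that cusp, or else the convex hull collapses. We build it from a sparse family of quasi-Fuchsian surfaces, using a theorem of Cooper and Futer \cite{CF} and subgroup separability \cite{Wise}. The estimates are carried by an invariant concave function, patched together in the spirit of Cooper--Long--Tillmann \cite{CLT}. The final passage from polyhedra to tetrahedra is Ge's argument.

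\subsection*{Organization of paper}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:vertices} assigns a flag to each cusp and reduces the problem to finding a family of ideal polyhedra. Section~\ref{sec:hull} produces such a family from a \emph{weighting}. Section~\ref{sec:weightings} constructs weightings and contains the proofs of Theorems~\ref{thm:one} and~\ref{thm:virtual}.

\section{Background}\label{sec:background}

\subsection{Triangulations of flags}\label{subsec:flags}

A \emph{flag} is a point of $\rp^3$ together with a plane through it. A \emph{triangulation of flags} on $(M,\Delta)$ assigns flags to the vertices of the lifted triangulation $\widetilde\Delta$, equivariantly for a representation of $\pi_1(M)$, subject to two conditions.
\begin{enumerate}
\item The four flags $(V_i,\eta_i)$ of a tetrahedron satisfy $V_j\notin\eta_i$ for $i\ne j$, and the $V_i$ are the vertices of a non-degenerate projective tetrahedron whose interior misses every $\eta_i$.
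\item The projective tetrahedra assigned to adjacent tetrahedra of $\widetilde\Delta$ meet only in their common face.
\end{enumerate}
By \cite[\S4]{BC}, the points of $\D(M;\Delta)$ correspond bijectively to projective classes of triangulations of flags. The structure given by $\Ext$ develops each tetrahedron of $\widetilde\Delta$ onto its projective tetrahedron. As in \cite{BC}, two structures are identified if they agree, up to isotopy, on a compact core.

\subsection{Properly convex cones}\label{subsec:cones}

Let $\Omega\subset\rp^3$ be open and properly convex, let $C\subset\RR^4$ be an open convex cone over it, and let $C^*$ be the closed dual cone. We identify subsets of $\Omega$ with their cones in $C$, and regard functions on $\Omega$ as scale invariant functions on $C$. \emph{Homogeneous} means positively homogeneous of degree one. Write $x\le y$ if $y-x\in\ol C$, and set
\[
\dist(x,y)=\log\inf\{ab : x\le ay,\ y\le bx\},\qquad \|u\|_x=\inf\{s>0:-sx\le u\le sx\}.
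\]
Thus $\dist$ is the Hilbert metric. Closed $R$--neighborhoods are denoted by $N_R(\cdot)$. The following facts are immediate from the definitions.
\begin{itemize}
\item If $z,z'\in\partial C$ and $z+z'\in C$, then $\|z\|_{z'+sz}=1/s$ and $\dist(z'+sz,z'+s'z)=|\log(s/s')|$.
\item If $\xi,\xi'\in C^*$ are non-zero, then $\log(\xi/\xi')$ is $1$--Lipschitz on $\Omega$.
\item For $x,x'\in C$ and $z\in\ol C$, the distance from $x+sz$ to $x'+sz$ is bounded for $s\ge0$.
\item For fixed $o\in C$ and all linear $g$ with $gC=C$,
\begin{equation}\label{eq:disp}
\dist(o,go)\le\log(\|g\|\,\|g^{-1}\|)+O(1).
\end{equation}
\end{itemize}

We say that a positive homogeneous function $F$ is \emph{$\kappa$--concave} at $x$ if it is smooth near $x$ and $D_x^2(-\log F)(u,u)\ge\kappa\|u\|_x^2$ for all $u$. By homogeneity, this implies $D_x^2F\le0$. Our basic example comes from the characteristic function of the cone:
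\[
F_0(x)=\Big(\int_{C^*}e^{-\xi(x)}\,d\xi\Big)^{-1/4}.
\]
It is invariant under automorphisms of $C$ of determinant one, and $F_0(x+sz)$ increases to $\infty$ with $s$ for every non-zero $z\in\ol C$. The Hessian of $-\log F_0$ is a positive multiple of a covariance matrix, hence is positive definite. Benz\'ecri's theorem \cite{Ben} says that the pairs $(C,x)$ form a compact space modulo $\mathrm{GL}(4,\RR)$. We may therefore fix $\kappa>0$ such that $F_0$ is $2\kappa$--concave everywhere.

\begin{lemma}\label{lem:smooth}
There are constants $R_0,C_0$ and a linear map $\varphi\mapsto\varphi^\sharp$, from continuous to smooth functions on $\Omega$, with the following properties. It fixes constants and commutes with projective automorphisms of $\Omega$. The value $\varphi^\sharp(x)$ depends only on the restriction of $\varphi$ to $N_{R_0}(x)$. If this restriction is $\epsilon$--Lipschitz, then $|D^2_x\varphi^\sharp(u,u)|\le C_0\epsilon\|u\|_x^2$.
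\end{lemma}

\begin{proof}
Let $x^*=d_x\log F_0$, which lies in the interior of $C^*$ and satisfies $x^*(x)=1$. The function $E(x,y)=\log\big(x^*(y)\,y^*(x)\big)$ is smooth and invariant on $\Omega\times\Omega$. By Benz\'ecri's theorem, $E\le\dist\le E+O(1)$. Choose a smooth $k:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\varphi^\sharp(x)$ be the average of $\varphi$ with respect to $k(E(x,y))\,d\mu(y)$, where $\mu$ is the Hilbert volume. The first two derivatives in $x$ of the normalized kernel are uniformly bounded, again by Benz\'ecri's theorem. Subtracting a constant from $\varphi$ gives the estimate.
\end{proof}

\subsection{Generalized cusps}\label{subsec:cusps}

For each type $t$ we have a cone $L$, a vector $V$ and a function $\tau$ on $L$. All parameters $\lambda,\lambda_i$ are positive, and $\lambda_1+\lambda_2+\lambda_3=1$ when $t=3$.
\[
\begin{array}{c|l|r|l}
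t& L & V&\tau\\ \hline
0& x_4>0& e_1& x_1-(x_2^2+x_3^2)/2x_4\\
1& x_1,x_4>0& e_2& x_2+\lambda x_4\log(x_1/x_4)-x_3^2/2x_4\\
2& x_1,x_2,x_4>0& e_3& x_3+\lambda_1x_4\log(x_1/x_4)+\lambda_2x_4\log(x_2/x_4)\\
3& x_1,x_2,x_3>0& -e_4& x_1^{\lambda_1}x_2^{\lambda_2}x_3^{\lambda_3}-x_4
\end{array}
\]
The coordinates required to be positive on $L$ are the \emph{bounding functionals}; they vanish on $V$. Put $\nu=x_4$ if $t\le2$, and $\nu=x_1^{\lambda_1}x_2^{\lambda_2}x_3^{\lambda_3}$ if $t=3$. Both $\nu$ and $\tau$ are concave and homogeneous, and
\[
\nu(x+sV)=\nu(x),\qquad\tau(x+sV)=\tau(x)+s.
\]
We call $d=\tau/\nu$ the \emph{depth}. The lines $x+\RR V$ are \emph{radial lines}. Up to scale they form a plane, the \emph{link}. There is a group $H\cong\RR^2$ of linear maps that preserves $V,\nu,\tau$ and acts simply transitively on the link. Its elements send $x$ to
\begin{align*}
t=0:&\quad (x_1+ux_2+u'x_3+\tfrac12(u^2+u'^2)x_4,\ x_2+ux_4,\ x_3+u'x_4,\ x_4),\\
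t=1:&\quad (e^yx_1,\ x_2+ux_3+(\tfrac12u^2-\lambda y)x_4,\ x_3+ux_4,\ x_4),\\
t=2:&\quad (e^{y_1}x_1,\ e^{y_2}x_2,\ x_3-(\lambda_1y_1+\lambda_2y_2)x_4,\ x_4),\\
t=3:&\quad (e^{y_1}x_1,\ e^{y_2}x_2,\ e^{y_3}x_3,\ x_4),\qquad \textstyle\sum\lambda_iy_i=0 .
\end{align*}
It acts by translations in suitable coordinates on the link. For $t\ge2$ these are logarithms of ratios of bounding functionals. For $t=1$ they are
\[
X=x_3/x_4,\qquad Y=\log(x_1/x_4).
\]

By the classification of Ballas, Cooper and Leitner \cite{BCL}, a generalized cusp with torus cross section can be shrunk to the quotient of a \emph{horoball} by a lattice in $H$. Here a horoball is a set $\{d>r\}$ if $t\le2$, or $\{r<d<1\}$ if $t=3$.

From now on $\pi_1(M)$ is not virtually abelian, and $\sigma\in\CP^c(M)$ is represented by $\Omega/\Gamma$. The group $\Gamma$ is torsion-free, and it has a lift $\rho:\Gamma\to\SL(4,\RR)$ preserving $C$. A \emph{cusp} $c$ is a lift to $\Omega$ of an end. It has a stabilizer $P_c\cong\ZZ^2$ and its own coordinates, and we write $L_c,V_c,d_c$ for the data above. For $p\in P_c$ we have
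\[
\rho(p)=e^{-\chi_c(p)}h(p),\qquad h(p)\in H,\qquad \chi_c(p)=\tfrac14\log\det h(p).
\]
The cusp is \emph{balanced} if $\chi_c=0$. This means that $t=0$, or that $t=3$ and $\lambda_1=\lambda_2=\lambda_3$. Finally, $\ell(p)$ denotes the logarithm of the ratio of the largest to the smallest eigenvalue of $p$. It equals $|y|$ if $t=1$, and it is a norm on $P_c\otimes\RR$ if $t\ge2$.

\section{Vertices, flags and polyhedra}\label{sec:vertices}

\subsection{Enlarging the domain}

The points $[V_c]$ will be the vertices of our triangulation. For type $3$ they are not in $\ol\Omega$, so we first attach a tetrahedron to the triangle at the end of each such cusp. This does not change the compact core.

\begin{proposition}\label{prop:domain}
The structure $\sigma$ has a properly convex representative $\Omega/\Gamma$ with the following properties, where $B_c=\{x\in L_c:d_c(x)>r_c\}$ for suitable $r_c$.
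\begin{enumerate}
\item $B_c\subset C\subset L_c$, and $d_c$ is bounded below on $C$. The sets $B_c$ are the lifts of disjoint closed product neighborhoods of the ends, with the boundary tori removed. In particular $\Omega_0=\Omega\setminus\bigcup B_c$ is $\Gamma$--cocompact.
\item The set $S_c=\ol C\setminus L_c$ equals $\ol{B_c}\cap\partial C$, and it lies in the cone spanned by $e_1,\dots,e_t,V_c$. If $c'\ne c$, then $S_{c'}\setminus\{0\}\subset L_c$.
\item If $\xi\in C^*$ vanishes at a non-zero point of $S_c$, then $\xi(V_c)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Begin with a representative whose ends are quotients of disjoint horoballs. Let $T_c\subset\partial C$ be the cone spanned by $e_1,\dots,e_t$ and, if $t\le 2$, by $V_c$. An interior point $\xi$ of $C^*$ is positive on these vectors. The formulas for $H$ then show that each bounding functional is a projective limit of functionals $\xi\circ h(p)$, $p\in P_c$. So $C\subset L_c$. If $t=3$, then $T_c$ is a three-dimensional piece of $\partial C$, so also $x_4>0$ on $C$.

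There is $\xi\in C^*$ with $\xi(V_c)>0$. This is clear for $t\le2$. If it failed for $t=3$, then $e_4\in\ol C$, so $\Omega$ would be a tetrahedron and $\Gamma$ would be virtually abelian. The inequality $\xi\ge0$ bounds $d_c$ from below on the part of $C$ over a compact subset of the link. By $P_c$--invariance, $d_c$ is bounded below on $C$. The formulas for $\tau$ now show that every point of $\ol C\setminus T_c$ lies in $L_c$ and has $x_4>0$.

Next, $T_c\cap T_{c'}=\{0\}$ for $c\ne c'$. Indeed, let $x$ lie in the horoball of $c$ and let $z\in T_c$ be non-zero. The depth of $x+sz$ tends to $\infty$ if $t\le2$, and to $1$ if $t=3$. So this ray goes out the end, and its distance to the complement of the horoball tends to infinity. Rays to $z$ stay a bounded distance apart, so all of them eventually lie in the horoball of $c$.

Let $c$ have type $3$ and let $c'\ne c$. Let $\eta$ be a bounding functional of $c'$, or the coordinate $x_4$ of $c'$. Then $\eta$ is positive on $T_c\setminus\{0\}$ and vanishes at a non-zero $z\in T_{c'}$. In the coordinates of $c$, all four entries of $z$ are positive, as are the first three coefficients of $\eta$. So the last coefficient is negative, that is, $\eta(V_c)>0$. Hence $\eta$ is positive on the non-zero points of the closure of the \emph{cap} $\{x\in L_c:x_4\le0\}$.

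Let $C^+$ be the union of $C$ and all the caps. It is open and $\Gamma$--invariant, the caps are disjoint, and $C^+\subset L_c$ for every $c$. A segment from the cap of $c$ to another point of $C^+$ stays in $L_c$. It either remains in the cap, or leaves it through the interior of $T_c$ and enters the horoball of $c$. The part of the segment outside the caps of its endpoints thus lies in $\ol C$ and meets $C$, so it lies in $C$. Therefore $C^+$ is convex. If there is a cap, a line through the origin in $\ol{C^+}$ could only be $\RR V_c$, which is excluded by $\eta(V_c)>0$. So $C^+$ is properly convex. Its quotient is $\Omega/\Gamma$ with a collar added at each end of type $3$.

Replace $C$ by $C^+$. Now $V_c\in\ol C$ for all $c$, so $d_c$ is bounded below as before. This gives (1), and (2) follows from the formulas for $\tau$ and the positivity established above.

In (3), $\xi$ vanishes at $V_c$ or at some $e_i$ with $i\le t$. In the latter case take $x\in B_c$ and put $s'=(\tau-r_c\nu)(x+se_i)$. Then $s'\to\infty$ as $s\to\infty$, and $x+se_i-s'V_c\in\ol{B_c}$. So $\xi(x)\ge s'\xi(V_c)$, which forces $\xi(V_c)=0$.
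\end{proof}

We use this representative from now on, and record some consequences. Each radial line of $c$ meets $C$ in a half-line that ends in $B_c$. Let $D_c$ be the part of $\{x\in\ol C\cap L_c:d_c\le r_c\}$ lying over a compact fundamental region for $P_c$ in the link. Its projectivization is compact, and $V_{c'}\in P_cD_c$ for all $c'\ne c$. Since $P_c$ acts properly on the link, $N_R(B_c)$ accumulates on $\partial C$ only in $S_c$. Since it acts freely, $P_c\cap P_{c'}$ is trivial for $c'\ne c$.

Let $\eta_c$ be the bounding functional $x_4$ if $t\le2$, and $x_1$ if $t=3$. Choose these equivariantly, up to scale. Then
\begin{equation}\label{eq:flags}
\eta_c>0\text{ on }C,\qquad\eta_c(V_c)=0,\qquad\eta_c(V_{c'})>0\quad\text{for }c'\ne c .
\end{equation}

\subsection{From polyhedra to triangulations of flags}

An \emph{ideal polyhedron} is the three-dimensional convex hull in $\ol\Omega$ of finitely many points $[V_c]$. By \eqref{eq:flags}, each of these points is a vertex. The rest of the polyhedron lies in $\Omega$, because $V_{c'}+sV_c\in B_c$ for large $s$. We call two-dimensional faces \emph{facets}.

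\begin{proposition}\label{prop:tiling}
Let $\Pol$ be a non-empty $\Gamma$--invariant family of ideal polyhedra with disjoint interiors and finitely many orbits. Suppose that each facet of a member of $\Pol$ is a facet of another member. Then $\sigma$ is realized by $\D(M;\Delta)$ for some $\Delta$.
\end{proposition}

\begin{proof}
An element preserving a member of $\Pol$, a facet or an edge has a power in $P_c\cap P_{c'}$ for some $c\ne c'$, so it is trivial.

We first reduce to tetrahedra, by the argument of Ge \cite[\S\S3, 5]{Ge}. A \emph{height} on a polyhedron is a homogeneous function on the rays over its vertices, modulo linear functions. For a polyhedron with $n_0$ vertices, $n_1$ edges and $n_2$ facets, heights form a space of dimension $n_0-4$. Choose heights equivariantly. Agreement of two heights on a common $k$--gon, modulo linear functions, imposes $k-3$ linear conditions. Summing over orbits of polyhedra and using Euler's formula, the unknowns outnumber the conditions by
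\[
\sum\Big(n_0-4-\tfrac12(2n_1-3n_2)\Big)=\tfrac12\sum(n_2-4).
\]
So there is a non-zero solution unless all members are tetrahedra. The lower convex hulls of its graphs subdivide the polyhedra without new vertices. The subdivisions agree on facets and are not all trivial, and the new family satisfies our hypotheses. The process terminates, because an original polyhedron with $n_0$ vertices never contains more than $\binom{n_0}{4}$ cells.

Now glue the tetrahedra along their common facets to form a complex $\widetilde\Delta$. Let $\widetilde N$ be the complement of its vertices, with the natural map $\widetilde N\to\Omega$. There are finitely many tetrahedra around each edge, and they wind around it once because their interiors are disjoint. So the map is a local homeomorphism. It is injective, since otherwise a generic point would lie in the interiors of two tetrahedra. In a tetrahedron with vertex $[V_c]$, the depth $d_c$ tends to infinity at that vertex. Hence $\widetilde N/\Gamma\to\Omega/\Gamma$ is proper, and is therefore a homeomorphism.

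Thus $\Delta=\widetilde\Delta/\Gamma$ is an ideal triangulation of $M$. By \eqref{eq:flags}, the flags $([V_c],[\ker\eta_c])$ satisfy the conditions of \S\ref{subsec:flags}. The associated structure is $\Omega/\Gamma$.
\end{proof}

\section{The convex hull construction}\label{sec:hull}

\subsection{Weightings}

Given a homomorphism $\theta:\Gamma\to\RR$, we let $\Gamma$ act on $\RR^4$ by
\[
\gamma x=e^{\theta(\gamma)}\rho(\gamma)x .
\]
This does not affect the action on $\Omega$.

\begin{definition}
A \emph{weighting} consists of a homomorphism $\theta$, a non-empty $\Gamma$--invariant set $\Src$ of cusps, called \emph{sources}, and an invariant concave homogeneous function $F:C\to(0,\infty)$, such that the following hold.
\begin{itemize}
\item[(W1)] If $c\in\Src$, then $\theta=\chi_c$ on $P_c$. Moreover some positive multiple $v_c$ of $V_c$ satisfies $F(x+sv_c)\ge F(x)+s$ for all $x\in C$ and $s\ge0$.
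\item[(W2)] If $c\notin\Src$, then $c$ has positive type and $|\theta|\le\ell/8$ on $P_c$.
\item[(W3)] For some $R$ there are sets $U_c\subset N_R(B_c)$, $c\in\Src$, pairwise at distance at least $2$, such that $F$ is $\kappa$--concave outside their union.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:hull}
If $\Omega/\Gamma$ has a weighting, then $\sigma$ is realized by $\D(M;\Delta)$ for some ideal triangulation $\Delta$ of $M$.
\end{theorem}

The proof occupies this section. By (W1), $P_c$ fixes $v_c$, so we may assume that $A=\{v_c:c\in\Src\}$ is $\Gamma$--invariant.

Suppose $c\notin\Src$. The largest eigenvalue of $\rho(p)$ is at least $e^{\ell(p)/4}$, and it occurs on a bounding functional. So by (W2),
\begin{equation}\label{eq:expand}
\text{each $p\in P_c$ multiplies some bounding functional by at least $e^{\ell(p)/8}$.}
\end{equation}
If $c$ has type $1$, then (W2) also shows that $p$ acts as $e^{-by}h(p)$ for a constant $b\in(0,1)$. Putting $a=1-b$, we obtain a $P_c$--invariant concave homogeneous function
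\[
m=x_1^bx_4^a .
\]

\subsection{Discreteness}

\begin{lemma}\label{lem:rays}
Let $x\in C$ and let $z\in\partial C$ be non-zero. Suppose that $F(x+sz)$ is bounded as $s\to\infty$, or that $F(z+sx)$ is bounded away from zero as $s\to0$. Then $z\in S_c$ for some source $c$.
\end{lemma}

\begin{proof}
Write $x=z'+s_0z$ with $z'\in\partial C$. Let $g(s)=F(z'+sz)$ in the first case, and $g(s)=F(z+sz')$ in the second. This function is positive and concave on $(0,\infty)$, hence monotone. It therefore has a finite positive limit at the end of the chord corresponding to $z$.

If the segment with parameters in $[s,2s]$ misses every $U_c$, then $(-\log g)''\ge\kappa/4s^2$ on it, and
\[
\log g(3s/2)-\tfrac12\big(\log g(s)+\log g(2s)\big)\ge\kappa/32 .
\]
Near the end in question this is impossible. So all such segments meet some $U_c$. They have length $\log2<1$, so consecutive ones meet the same $U_c$. The chord thus ends in $N_{R+1}(B_c)$, and $z\in S_c$.
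\end{proof}

\begin{lemma}\label{lem:discrete}
Every bounded subset of $A$ is finite. Moreover, let $c\notin\Src$ and $T>0$.
\begin{enumerate}
\item If $c$ has type $2$ or $3$, and $\xi$ is a combination of its bounding functionals with all coefficients positive, then $\{v\in A:\xi(v)\le T\}$ is finite.
\item If $c$ has type $1$, then $\{v\in A:m(v)\le T\}$ is a finite union of $P_c$--orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear functional $\xi_0\ge F$ exists by concavity, and $\xi_0\ge1$ on $A$ by (W1). So $A$ is bounded away from the origin.

Suppose that distinct $v_n\in A$ converge to $z$, which is then a non-zero point of $\partial C$. By (W1) we have $F(x+sz)\ge s$, that is, $F(z+sx)\ge1$ for all $s>0$. So $z\in S_c$ for a source $c$, by Lemma~\ref{lem:rays}. Discarding $v_c$, write $v_n=p_nw_n$ with $p_n\in P_c$ and $w_n\in A\cap D_c$. Since $z\notin L_c$, the $p_n$ leave every finite set. They act as elements of $H$, and the formulas of \S\ref{subsec:cusps} show that $|hw|/|w|\to\infty$ as $h\to\infty$ in $H$, uniformly for $w\in D_c$. Hence $|v_n|\to\infty$, a contradiction.

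For the remaining claims write $v=pw$ with $w\in A\cap D_c$. On $D_c$, each bounding functional is comparable to $|w|$. So $\xi(v)$ is at least a constant times $e^{\ell(p)/8}|w|$, by \eqref{eq:expand}, and $m(v)$ is comparable to $|w|$. Both claims follow.
\end{proof}

\subsection{Supporting functionals}

We describe the convex hull of $A+\ol C$ dually. Set
\[
K=\{\xi\in C^*:\xi\ge1\text{ on }A\},\qquad f(x)=\min_{\xi\in K}\xi(x)\quad(x\in C).
\]
The set $K$ contains the functional $\xi_0$ above. The function $f$ is concave, homogeneous and invariant. It is positive because $x\ge sv$ for $v\in A$ and small $s>0$. Let $\partial f(x)$ be the compact face of $K$ on which the minimum is attained. The pairs $(\xi,x)$ with $\xi\in\partial f(x)$ and $x$ in a compact subset of $C$ form a compact set. The \emph{normal cone} of $K$ at $\xi$ is
\[
Q_\xi=\{x\in\ol C:\xi(x)\le\xi'(x)\text{ for all }\xi'\in K\}.
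\]

By cocompactness there is $\epsilon_0>0$ with $f\ge\epsilon_0F$ on $\Omega_0$. We say that $\xi\in K$ is \emph{$c$--low} if $\xi<\epsilon_0F$ at some point of $B_c$. We say that $\xi$ is \emph{tame} if it lies in the interior of $C^*$, or if it vanishes at $V_c$ for a cusp $c$ of type $2$ or $3$.

\begin{lemma}\label{lem:tame}
Let $\xi\in K$.
\begin{enumerate}
\item There is at most one $c$ for which $\xi$ is $c$--low. If $\xi(V_c)=0$, then $c\notin\Src$ and $\xi$ is $c$--low.
\item If $\xi\in\partial f(x)$ for some $x\in C$, then $\xi$ is interior to $C^*$ or vanishes at some $V_c$.
\item If $\xi$ is tame, then near $\xi$ the set $K$ is defined by finitely many linear inequalities. The cone $Q_\xi$ is spanned by the finitely many $v\in A$ with $\xi(v)=1$, together with $V_c$ if $\xi(V_c)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\{\xi<\epsilon_0F\}$ is convex and misses $\Omega_0$, so it lies in a single $B_c$. If $\xi(V_c)=0$, then clearly $c\notin\Src$, and $F(x+sV_c)\to\infty$ by Lemma~\ref{lem:rays}. So $\xi$ is $c$--low.

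(2) Suppose that $\xi(z)=0$ for a non-zero $z\in\partial C$. Then $f(x+sz)\le\xi(x)$ for all $s\geq 0$. If this ray meets $\Omega_0$ at arbitrarily large times, then the monotone function $F(x+sz)$ is bounded, and Lemma~\ref{lem:rays} applies. Otherwise the ray ends in some $B_c$. Either way $z\in S_c$ for some $c$, and we conclude by Proposition~\ref{prop:domain}(3).

(3) If $\xi$ is interior to $C^*$, then every nearby $\xi'$ satisfies $\xi'\ge\xi/2$ on $\ol C$. Only the $v\in A$ with $\xi(v)\le2$ then matter, and there are finitely many by Lemma~\ref{lem:discrete}.

Suppose instead that $\xi(V_c)=0$, with $c$ of type $2$ or $3$. Since $\xi\ge0$ on $B_c$, it is a non-negative combination of the three bounding functionals. The logarithms of the factors by which $P_c$ multiplies these are three linear forms on $P_c\otimes\RR$. By \eqref{eq:expand} their maximum is positive away from the origin, so any two are linearly independent. If a coefficient of $\xi$ were zero, some $p\in P_c$ would contract the other two functionals. Then $\xi(p^nv)\to0$ for $v\in A$, contradicting $\xi\in K$. So all three coefficients are positive.

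Fix $\zeta\in C^*$ with $\zeta(V_c)=1$. For $\xi'$ near $\xi$, the functional $\xi'-\xi'(V_c)\zeta$ is a combination of the bounding functionals with coefficients near those of $\xi$. If $\xi'(V_c)\ge0$, it follows that $\xi'\ge\xi/2$ on $\ol C$. By Lemma~\ref{lem:discrete}(1), near $\xi$ the set $K$ is therefore defined by $\xi'(V_c)\ge0$ and finitely many of the inequalities $\xi'(v)\ge1$.

In both cases the description of $Q_\xi$ is Farkas' lemma.
\end{proof}

\subsection{Cusps of type 1}

Let $c\notin\Src$ have type $1$. This is the one place where $K$ can fail to be polyhedral. By Lemma~\ref{lem:discrete}(2), we may multiply the coordinates of $c$ by a constant so that $\min_Am=1$. Every functional tangent to $m$ then belongs to $K$, so
\begin{equation}\label{eq:fm}
f\le m\quad\text{on }C.
\end{equation}
For $\xi\in\partial f(x)$, define the \emph{slope}
\[
\slp_c(\xi,x)=\xi(V_c)\,e^{-bY(x)}\ge0 .
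\]
It is invariant under the simultaneous action of $P_c$ on $\xi$ and $x$.

\begin{lemma}\label{lem:window}
There is $\omega_c>0$ such that, whenever $x\in C$ and $\xi\in\partial f(x)$:
\begin{enumerate}
\item if $\slp_c(\xi,x)\le\omega_c$, then $\xi$ is $c$--low;
\item if $\xi$ is an extreme point of $K$, then $\slp_c(\xi,x)\ne\omega_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that (1) holds for all small $\omega_c$, and that (2) holds for some arbitrarily small values. Implied constants do not depend on $\xi$ or $x$.

(1) We may assume that $m(x)=1$ and that $x$ lies over a fixed compact part of the link. Let $x'$ be the point of large depth $D$ on the radial line through $x$. By \eqref{eq:fm} and the lower bound on $d_c$, we have $\xi(x')\le1+O(D\omega_c)$. On the other hand, $F(x')\to\infty$ as $D\to\infty$ by Lemma~\ref{lem:rays}. This convergence is monotone, hence uniform in $x$. Choose $D$ with $\epsilon_0F(x')>2$, and then take $\omega_c$ small.

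(2) Let $\xi\in\partial f(x)$ be extreme, with $\epsilon=\slp_c(\xi,x)$ small and positive. By (1) and Lemma~\ref{lem:tame}, $\xi$ is interior to $C^*$ and $Q_\xi$ is spanned by finitely many points of $A$. We call these the \emph{generators}; they determine $\xi$.

The maps $e^{-by}h$, $h\in H$, preserve $m$ and $d$ and translate $(X,Y)$. Using one of them to change coordinates, we arrange that $Y(x)=0$ and $\xi(e_3)=0$. Then $\xi=\xi_1x_1+\epsilon x_2+\xi_4x_4$, and for $w\in L_c$,
\begin{equation}\label{eq:xi}
\frac{\xi(w)}{m(w)}=\Xi(Y)+\epsilon e^{-bY}\big(d+\tfrac12X^2\big),\qquad
\Xi(Y)=\xi_1e^{aY}+(\xi_4-\epsilon\lambda Y)e^{-bY}.
\end{equation}
The depth $d$ is bounded on $A$, and bounded below on $C$.

By \eqref{eq:fm}, $\xi_1+\xi_4\le2$. The set $A_0=\{v\in A:m(v)=1\}$ contains a $P_c$--orbit, so it comes within a bounded distance of every point of the $(X,Y)$--plane. Fix $Y_1$ with $e^{-aY_1},e^{-bY_1}\le1/4$. Choose $w_\pm\in A_0$ with $X=O(1)$ and $Y_1\le\pm Y\le Y_1+O(1)$. Combining $\xi(w_\pm)\ge1$ with $\xi_1+\xi_4\le2$ gives
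\[
\xi_1(e^{aY}-e^{-bY})\ge\tfrac12-O(\epsilon)\ \text{ at }w_+,\qquad
\xi_4(e^{-bY}-e^{aY})\ge\tfrac12-O(\epsilon)\ \text{ at }w_- .
\]
So $\xi_1$ and $\xi_4$ are bounded above and below by positive constants.

At a generator the left side of \eqref{eq:xi} is $1/m\le1$, which now forces $Y=O(1)$. Take a fixed large interval $J$ containing these values of $Y$, such that the minimum of $\Xi$ on $J$ occurs at a point $Y_0$ well inside $J$. For small $\epsilon$, both $\Xi$ and $\Xi''$ are bounded above and below on $J$ by positive constants. In particular $m=O(1)$ at the generators. So they all lie in a fixed finite union $A_1$ of $P_c$--orbits.

\emph{Suppose that $P_c$ contains a non-trivial unipotent element.} It shifts $X$ and preserves $m,d,Y$. Generators minimize $\xi$ on $A$, so by \eqref{eq:xi} they have $X=O(1)$. The extreme points under consideration therefore form finitely many $P_c$--orbits. For each of them the slope has a positive lower bound on $Q_\xi\cap C$. So every sufficiently small $\omega_c$ works.

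\emph{Suppose that it does not.} Then $y\ne0$ for every non-zero element $(u,y)$ of the lattice $P_c$. Consider the lattices $\{(u/q,qy)\}$, which all have the same covolume. There are arbitrarily large $q$ for which this lattice lies in a fixed compact set of lattices. Otherwise it would contain a very short primitive vector for all large $q$. That vector is unique up to sign, so it would come from a single element of $P_c$, contradicting $q|y|\to\infty$.

Take such a $q$, and suppose that $\epsilon\in[q^{-4},2q^{-4}]$. Some point of $A_0$ has $X=O(q)$ and $Y-Y_0=O(1/q)$. Since $\xi\ge1$ there, \eqref{eq:xi} gives $\Xi(Y_0)\ge1-O(q^{-2})$. Applying \eqref{eq:xi} to a generator, we conclude that
\[
X=O(q),\qquad Y-Y_0=O(1/q).
\]
A box of these dimensions contains a bounded number of points of $A_1$. So the extreme points that have some slope in $[q^{-4},2q^{-4}]$ form a bounded number of $P_c$--orbits, independently of $q$. For each of them $Y$ varies by $O(1/q)$ on $Q_\xi\cap C$, and hence so does the logarithm of the slope. For large $q$ these slopes cannot cover $[q^{-4},2q^{-4}]$, and we choose $\omega_c$ to be a value that they omit.
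\end{proof}

\subsection{The cells}

In this subsection $c$ and $c'$ range over the cusps of type $1$ that are not sources; there may be none. Choose the slopes and the $\omega_c$ equivariantly. For $\xi\in\partial f(x)$, Lemmas~\ref{lem:tame} and~\ref{lem:window} give the following.
\begin{itemize}
\item[(i)] If $\slp_c(\xi,x)\le\omega_c$, then $\slp_{c'}(\xi,x')>\omega_{c'}$ for all $c'\ne c$ and $x'\in Q_\xi\cap C$.
\item[(ii)] If $\slp_c(\xi,x)\ge\omega_c$ for all $c$, then $\xi$ is tame. By (i), this applies whenever equality holds for some $c$.
\item[(iii)] If $\xi$ is extreme, then $\slp_c(\xi,\cdot)-\omega_c$ has constant non-zero sign on the convex set $Q_\xi\cap C$. We call $\xi$ \emph{$c$--deep} if the sign is negative, and \emph{deep} if it is $c$--deep for some $c$.
\end{itemize}

From now on we consider only faces of $K$ contained in some $\partial f(x)$. An edge $E=[\xi,\xi']$ is \emph{$c$--crossing} if $\xi'$ is $c$--deep and $\xi$ is not. By (ii), such an edge has a tame interior point. So the normal cone $Q_E$ along its interior is the cone over a polygon with vertices among the points $[V_{c''}]$, for arbitrary cusps $c''$. The functional $\xi-\xi'$ vanishes on $Q_E$ and is positive on $V_c$. Let $\Pol$ consist of the projectivizations of
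\begin{itemize}
\item[(a)] the cones $Q_\xi$, where $\xi$ is an extreme point that is not deep;
\item[(b)] the pyramids $Q_E+\RR_{\ge0}V_c$, where $E$ is a $c$--crossing edge.
\end{itemize}
By (ii) and Lemma~\ref{lem:tame}(3), these are ideal polyhedra.

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
We verify the hypotheses of Proposition~\ref{prop:tiling}. At tame points we use the usual duality between the faces of a polyhedron and their normal cones.

\emph{The family is not empty.} Suppose it is. Then all extreme points of each $\partial f(x)$ are deep, and they are deep for the same cusp. Indeed, otherwise some hyperplane $\slp_c(\cdot,x)=\omega_c$ meets $\partial f(x)$, and an extreme point of the intersection lies on a $c$--crossing edge. So $C$ is the disjoint union of the open sets
\[
\{x:\slp_c(\xi,x)<\omega_c\text{ for all }\xi\in\partial f(x)\}.
\]
Since $C$ is connected, one cusp is fixed by $\Gamma$, which is absurd.

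\emph{There are finitely many orbits.} Each cone $Q_\xi$ in (a) and each base $Q_E$ in (b) meets more than one of the sets $B_{c''}$, so it meets $\Omega_0$. After translation, it contains a point $x$ of a fixed compact subset of $C$. Also $\xi$, or some interior point of $E$, satisfies the inequalities of (ii) at $x$. The functionals that satisfy these inequalities at some point of our compact set form a compact set of tame points. It meets only finitely many faces of $K$. Each edge is $c$--crossing for at most two cusps $c$, so $\Pol/\Gamma$ is finite.

\emph{Interiors are disjoint.} This is clear for two cones of the form (a). An interior point of a pyramid has the form $x=x'+sV_c$, where $s>0$ and $\partial f(x')=E=[\xi,\xi']$. Concavity of $f$ gives $\zeta(V_c)\le\xi'(V_c)$ for every $\zeta\in\partial f(x)$. Since $Y(x)=Y(x')$, all slopes $\slp_c(\zeta,x)$ are less than $\omega_c$. So $x$ is not in a cone of the form (a), and it determines $c$ by (i). It also determines $x'$, as the last point on its radial line at which some slope exceeds $\omega_c$. Hence it determines $E$.

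\emph{Facets are shared.} A facet of a cone $Q_\xi$ in (a) is dual to an edge $[\xi,\xi']$. It is a facet of $Q_{\xi'}$ if $\xi'$ is not deep, and it is the base of a pyramid otherwise. Likewise, the base of the pyramid given by a $c$--crossing edge $[\xi,\xi']$ is a facet of $Q_\xi$ if $\xi$ is not deep. Otherwise it is the base of a second pyramid, with apex $V_{c'}$ for some $c'\ne c$.

It remains to treat a facet $e+\RR_{\ge0}V_c$, where $e$ is a side of $Q_E$. Take $x$ in the relative interior of $e$. Then $\Pi=\partial f(x)$ is a compact two-dimensional convex set with $E$ as an edge. The line $\slp_c(\cdot,x)=\omega_c$ crosses $E$, passes through the interior of $\Pi$, and leaves $\Pi$ at a second point. That point is not extreme, by (iii), so it is interior to another edge $E'$ of $\Pi$. The line crosses $E'$, so $E'$ is $c$--crossing. The normal cone $e$ of $\Pi$ is a side of $Q_{E'}$. Thus our facet also belongs to the pyramid $Q_{E'}+\RR_{\ge0}V_c$.
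\end{proof}

\section{Constructing weightings}\label{sec:weightings}

In this section $d_0\le0$ denotes a lower bound on $C$ for the depth of the cusp under discussion.

\subsection{Proof of Theorem~\ref{thm:one}}

We prove the theorem whenever some cusp is balanced. Take $\theta=0$, and let $\Src$ be the set of balanced cusps. Then (W2) holds.

Let $c$ represent an orbit of sources. The ratio $F_0/\nu$ is $P_c$--invariant. It increases to infinity along radial lines, and hence tends to infinity uniformly with the depth. Make the following choices in order:
\begin{itemize}
\item $r'$ such that $U_c=\{d\ge r'\}$ is at distance at least $1$ from $\Omega_0$;
\item $k$ such that $k\nu>F_0$ on $\{d=r'\}$;
\item $r''>r'$ such that $2k\nu<F_0$ on $\{d=r''\}$;
\item $\delta>0$ such that $\delta(r''-d_0)<k$.
\end{itemize}
The concave function $G=k\nu+\delta(\tau-d_0\nu)$ is greater than $F_0$ on $\{d=r'\}$ and less than $F_0$ on $\{d=r''\}$. Define $F=G$ on $\{d\ge r''\}$ and $F=\min(G,F_0)$ on the rest of $U_c$. Extend this equivariantly, and put $F=F_0$ elsewhere.

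The function $F$ is locally concave, hence concave, and it satisfies (W3). The concave function $s\mapsto F(x+sV_c)$ eventually has derivative $\delta$, so its derivative is always at least $\delta$. This is (W1). Theorem~\ref{thm:hull} completes the proof. \qed

\subsection{Sparse walls}

For the rest of the paper $M$ is hyperbolic. We use three known results.
\begin{itemize}
\item For every slope on a cusp of $M$ there is an immersed cusped quasi-Fuchsian surface, all of whose ends are homotopic to multiples of that slope (Cooper and Futer \cite[Thm.~1.2]{CF}).
\item Let $\Lambda<\Gamma$ be geometrically finite and let $P$ be a peripheral subgroup. If $\Lambda\cap P\le P'\le P$ and all elements of $P'\setminus\Lambda$ have sufficiently large word length, then $\langle\Lambda,P'\rangle=\Lambda*_{\Lambda\cap P}P'$ (Mart\'inez-Pedroza \cite[Thm.~1.1]{MP}).
\item Every finitely generated subgroup of $\Gamma$ is an intersection of subgroups of finite index. This follows from work of Wise \cite{Wise} together with the tameness and covering theorems; see \cite{AFW}. The same holds in free groups, by Hall \cite{Hall}.
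\end{itemize}

\begin{proposition}\label{prop:walls}
Let $c$ be a cusp, let $\epsilon>0$, and let $\chi:P_c\to\RR$ be a homomorphism that vanishes on an element $\alpha\ne1$. Assume that $c$ has type at least $2$, or that $c$ has type $1$ and $\alpha$ is unipotent.

Then there are a finite index subgroup $P'\le P_c$, a number $R$, and a function $\varphi_0:\Omega\to\RR$ that is locally $\epsilon$--Lipschitz outside $N_R(B_c)$ and satisfies $\varphi_0\circ p=\varphi_0+\chi(p)$ for $p\in P'$, with the following property. For every $R'\ge R$ there are a finite index subgroup $\Gamma'\le\Gamma$ with $\Gamma'\cap P_c=P'$, a homomorphism $\theta:\Gamma'\to\RR$, and a Lipschitz function $\varphi:\Omega\to\RR$ such that:
\begin{enumerate}
\item $\varphi\circ\gamma=\varphi+\theta(\gamma)$ for $\gamma\in\Gamma'$, and $\varphi=\varphi_0$ on $N_{R'}(B_c)$;
\item $\varphi$ is locally $\epsilon$--Lipschitz outside $\Gamma'N_R(B_c)$;
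\item $\gamma N_{R'}(B_c)$ is disjoint from $N_{R'}(B_c)$ for $\gamma\in\Gamma'\setminus P'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\alpha$ is part of a basis $\alpha,\beta$ of $P_c$. Let $\Lambda<\Gamma$ be the group of an orientable Cooper--Futer surface $\Sigma$ with slope $\alpha$. Conjugate it so that $Z=\Lambda\cap P_c$ is non-trivial. Fix $n$ so large that $P'=\langle Z,\beta^n\rangle$ satisfies
\[
\Gamma_0:=\langle\Lambda,P'\rangle=\Lambda*_ZP'.
\]

\emph{Step 1: the wall.} The cover $\Omega/\Lambda$ is homeomorphic to $\Sigma\times\RR$. Let $W\subset\Omega$ be the preimage of $\Sigma\times\{0\}$. It separates $\Omega$ into two $\Lambda$--invariant sides. Call $c'$ a \emph{cusp of $\Lambda$} if $\Lambda\cap P_{c'}\ne1$. After an isotopy, $W$ is the union of a $\Lambda$--cocompact set and one sheet in $B_{c'}$ for each cusp $c'$ of $\Lambda$. This sheet consists of the radial half-lines over a straight line of the link, parallel to the translate of $\alpha$ in $P_{c'}$. Label the sides $W^\pm$ so that $\beta^jx\in W^+$ when $x$ is deep in $B_c$ and $j\gg0$.

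Choose $\varrho>0$ with $|\chi(\beta^n)|\le\epsilon\varrho$, and put
\[
\psi=\min\big(1,\dist(\cdot,W^-)/\varrho\big),\qquad\widehat W=N_\varrho(W).
\]
The function $\psi$ is $\Lambda$--invariant and $1/\varrho$--Lipschitz. Outside $\widehat W$ it is $0$ on $W^-$ and $1$ on $W^+$.

Let $\pi:\Omega\to\Omega_0$ be the retraction along radial lines. At a cusp of $\Lambda$, the link coordinate transverse to the sheet is a linear combination of logarithms of ratios of bounding functionals. For type $1$ this is where we use that $\alpha$ is unipotent: the coordinate is $Y$. It is therefore Lipschitz, and $\widehat W$ lies over a strip of bounded width in that link. It follows that $\pi(\widehat W)$ is $\Lambda$--cocompact. Consequently the translates $g\widehat W$, $g\in\Gamma/\Lambda$, form a locally finite family, and $\{g\in\Gamma:g\widehat W\cap\widehat W\ne\emptyset\}$ is a finite union of double cosets $\Lambda g\Lambda$.

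\emph{Step 2: the function $\varphi_0$.} By normal forms in $\Gamma_0$, distinct elements of $P'/Z$ lie in distinct double cosets $\Lambda p\Lambda$. Also $\Lambda\cap p\Lambda p^{-1}=Z$ for $p\in P'\setminus Z$. So only finitely many non-trivial $p\in P'/Z$ have $p\widehat W\cap\widehat W\ne\emptyset$. For each of them $\pi(p\widehat W\cap\widehat W)$ is cocompact under $\Lambda\cap p\Lambda p^{-1}=Z$.

A point of $p\widehat W\cap\widehat W$ that is sufficiently deep in some $B_{c'}$ makes $c'$ a cusp of both $\Lambda$ and $p\Lambda p^{-1}$. The two groups have the same slope there, so $Z\cap P_{c'}\ne1$ and $c'=c$. Hence there is $R$ such that
\begin{equation}\label{eq:overlap}
p\widehat W\cap\widehat W\subset N_R(B_c)\qquad\text{for all }p\in P'\setminus Z .
\end{equation}
Define
\[
\varphi_0(x)=\chi(\beta^n)\Big(\sum_{j\ge0}\psi(\beta^{-jn}x)+\sum_{j<0}\big(\psi(\beta^{-jn}x)-1\big)\Big).
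\]
The sums are locally finite, because a path from $x$ to a point deep in $B_c$ meets finitely many translates of $\widehat W$. Clearly $\varphi_0\circ p=\varphi_0+\chi(p)$ for $p\in P'$. By \eqref{eq:overlap}, at most one term varies near a point outside $N_R(B_c)$, so $\varphi_0$ is locally $\epsilon$--Lipschitz there.

\emph{Step 3: the cover.} Let $U=N_{R'}(B_c)$; then $\pi(U)$ is $P'$--cocompact. The Bass--Serre tree of $\Gamma_0$ has \emph{wall vertices} $g\Lambda$ and \emph{cusp vertices} $gP'$. We associate to them the sets $g\widehat W$ and $gU$, and call two distinct vertices \emph{close} if their sets meet. By cocompactness there are finitely many $\Gamma_0$--orbits of close pairs.

When a geodesic of the tree passes through a wall vertex, the two edges there determine a double coset $ZkZ$ with $k\in\Lambda\setminus Z$. Only finitely many of these arise from geodesics joining close pairs. Since $\Lambda$ is free, it has a finite index subgroup $\Lambda'\supset Z$ that contains none of them. Put $\Gamma_1=\langle\Lambda',P'\rangle=\Lambda'*_ZP'$, and regard its Bass--Serre tree as a subtree. A geodesic of this subtree that joins a close pair has no wall vertex in its interior. So a close pair in the subtree consists of a wall vertex and an adjacent cusp vertex, or of two wall vertices adjacent to one cusp vertex.

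Let $\mathcal E$ be the set of $g\in\Gamma$ for which one of $g\widehat W\cap\widehat W$, $g\widehat W\cap U$ and $gU\cap U$ is non-empty. It is a finite union of double cosets of the subgroups $\Lambda'$ and $P'$. Each of these double cosets is contained in $\Gamma_1$ or disjoint from it. Since $\Gamma_1$ is separable, there is a finite index subgroup $\Gamma'\supset\Gamma_1$ with $\Gamma'\cap\mathcal E\subset\Gamma_1$. In particular $\Gamma'\cap\Lambda=\Gamma_1\cap\Lambda=\Lambda'$.

The description of close pairs now shows the following for $\gamma\in\Gamma'$. If $\gamma U$ meets $U$, then $\gamma\in P'$; this gives (3) and $\Gamma'\cap P_c=P'$. If $\gamma\widehat W$ meets $U$, then $\gamma\in P'\Lambda'$. If $\gamma\notin\Lambda'$ and $\gamma\widehat W$ meets $\widehat W$, then this pair is a $\Gamma'$--translate of one in \eqref{eq:overlap}.

Fix $o\in B_c$ and define
\[
\varphi(x)=\varphi_0(o)+\chi(\beta^n)\sum_{\gamma\in\Gamma'/\Lambda'}\big(\psi(\gamma^{-1}x)-\psi(\gamma^{-1}o)\big).
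\]
The sum is locally finite. The difference $\varphi(x)-\varphi(x')$ is $\Gamma'$--invariant, so $\varphi\circ\gamma-\varphi$ is a constant $\theta(\gamma)$. On the connected set $U$ only the terms with $\gamma\in P'\Lambda'$ are non-zero, which proves (1). Near any point a bounded number of terms vary, so $\varphi$ is Lipschitz. Outside $\Gamma'N_R(B_c)$ at most one term varies, which proves (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:virtual}}

By Theorem~\ref{thm:one} we may assume that no cusp has type $0$. Since $\sigma$ is not exceptional, there is a cusp $c$ that has type at least $2$, or that has type $1$ and a non-trivial unipotent element in $P_c$. We make $c$ a source in a finite cover. Let $\epsilon=\min(1/16,\kappa/2C_0)$.

\emph{Step 1: reduction to a rational slope.} After replacing $\Gamma$ by a finite index subgroup, we find a homomorphism $\theta_*:\Gamma\to\RR$ and an $\epsilon$--Lipschitz function $\varphi_*$ with $\varphi_*\circ\gamma=\varphi_*+\theta_*(\gamma)$, such that Proposition~\ref{prop:walls} applies to $\chi=\chi_c-\theta_*|_{P_c}$.

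If $c$ has type $1$, then $\chi_c=y/4$ vanishes on unipotent elements, and we take $\theta_*=0$ and $\varphi_*=0$. Otherwise, apply Proposition~\ref{prop:walls} to two independent homomorphisms $P_c\to\ZZ$, and pass to the intersection of the resulting subgroups. We obtain homomorphisms $\theta_1,\theta_2$ whose restrictions span $\mathrm{Hom}(P_c,\RR)$, and corresponding Lipschitz functions $\varphi_1,\varphi_2$. Non-injective homomorphisms are dense in $\mathrm{Hom}(P_c,\RR)$. So we may take $\theta_*=s_1\theta_1+s_2\theta_2$ and $\varphi_*=s_1\varphi_1+s_2\varphi_2$, for suitable small $s_1,s_2$.

\emph{Step 2: the function near $c$.} Let $P',R,\varphi_0$ be given by Proposition~\ref{prop:walls} for $\chi$ and $\epsilon$. Consider
\[
F_1=F_0\exp\big(-(\varphi_0+\varphi_*)^\sharp\big),\qquad G=\tau+(1-d_0)\nu .
\]
Both are invariant under $h(p)$ for $p\in P'$. The function $G$ is concave, and $G\ge\nu$ on $C$. By Lemma~\ref{lem:smooth}, $F_1$ is $\kappa$--concave outside $N_{R_1}(B_c)$, where $R_1=R+R_0$. By cocompactness there is $\delta>0$ with
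\begin{equation}\label{eq:inner}
\delta G<F_1\quad\text{on }N_{R_1+1}(B_c)\setminus B_c .
\end{equation}
We claim that there is $R_2>R_1+1$ with
\begin{equation}\label{eq:outer}
F_1<\delta G\quad\text{outside }N_{R_2}(B_c).
\end{equation}

By invariance, it suffices to consider points $z+sV_c$, where $s>0$ and $z$ lies in a compact subset of $\partial C\cap L_c$. There is $s_0>0$ such that those with $s\le s_0$ lie outside $N_{R_1+1}(B_c)$. In that range the second derivative of $-\log F_1(z+sV_c)$ is at least $\kappa/s^2$. Integrating twice gives $F_1(z+sV_c)=O(s^\kappa)$ as $s\to0$, uniformly in $z$. Meanwhile $G\ge\nu(z)$ is bounded away from zero. So $F_1<\delta G$ for $s$ below some $s'>0$. The points with $s\ge s'$ lie within a bounded distance of $B_c$, and the claim follows.

\emph{Step 3: the weighting.} Take $R'=R_2+R_0+2$, and let $\Gamma',\theta,\varphi$ be given by Proposition~\ref{prop:walls}. Let $\Gamma'$ act on $\RR^4$ using $\theta+\theta_*$, which equals $\chi_c$ on $P'$. Put $\Src=\Gamma'c$ and $U_c=N_{R_2+1}(B_c)$. The distinct $\Gamma'$--translates of $U_c$ are at distance at least $2$. The function
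\[
F_2=F_0\exp\big(-(\varphi+\varphi_*)^\sharp\big)
\]
is $\Gamma'$--invariant, is $\kappa$--concave outside $\Gamma'N_{R_1}(B_c)$, and equals $F_1$ near $U_c$.

Define $F=\delta G$ on $N_{R_1}(B_c)$ and $F=\min(\delta G,F_2)$ on the rest of $U_c$. Extend this equivariantly, and put $F=F_2$ elsewhere. By \eqref{eq:inner} and \eqref{eq:outer}, $F$ is locally concave, hence concave, and (W3) holds. The function $s\mapsto F(x+sV_c)$ eventually has derivative $\delta$, which gives (W1).

Finally let $c'\notin\Src$ and $p\in\Gamma'\cap P_{c'}$. For large $r$, the convex set $\{d_{c'}>r\}$ misses $\Gamma'N_R(B_c)$, so $\varphi+\varphi_*$ is $2\epsilon$--Lipschitz on it. For a point $o$ of this set, \eqref{eq:disp} gives
\[
|(\theta+\theta_*)(p)|\le2\epsilon\limsup_{k\to\infty}\frac{\dist(o,p^ko)}{k}\le2\epsilon\,\ell(p)\le\frac{\ell(p)}8 .
\]
This is (W2). So $M'=\Omega/\Gamma'$ has a weighting, and Theorem~\ref{thm:hull} completes the proof. \qed

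\medskip

The last inequality shows why exceptional structures escape the argument. At a cusp of type $1$ it forces the character to be a multiple of $y$. A wall that enters the cusp contributes a character with non-trivial kernel in $P_c$, whereas $y$ is injective on every peripheral subgroup of an exceptional structure.

\end{document}
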